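\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\title{The Depth of the Cohomology River}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound every entry of the cohomology table of a tensor product of vector bundles on $\PP^n$ by a bilinear expression in the Boij--S\"oderberg coefficients of the factors. In every characteristic, and for every pair of tables, the bound is sharp up to a factor that is independent of the ranks and polynomial in the regularities.

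As an application, a comparison with homogeneous bundles that Eisenbud and Schreyer found to be false becomes true after multiplication by a polynomial in the width of the tables. The least possible degree of this polynomial is $n^2+O(n)$.
\end{abstract}

\section{Introduction}

Suppose we are given the cohomology tables of two vector bundles $\sF$ and $\sG$ on $\PP^n$. How large can the cohomology groups of $\sF\otimes\sG$ be?

Eisenbud and Schreyer \cite{ES2} picture the nonzero entries of a table as a river, whose upper bank is given by the numbers
$\reg^k\sF=\inf\{m\mid H^j\sF(m-j)=0\text{ for all }j>k\}$. Their main theorem is the inequality
\begin{equation}\label{banks}
\reg^{a+b}(\sF\otimes\sG)\le\reg^a\sF+\reg^b\sG,
\end{equation}
together with its dual for the lower bank. It sharpens results of Sidman \cite{Si} and Caviglia \cite{Ca}, and subadditivity theorems of the same kind appear in work of Arapura \cite{Ar} and Totaro \cite{To}. These results say nothing about the entries between the banks. For those there is a natural guess: replace each factor by the combination of homogeneous bundles that has the same table, and hope that the table of the product can only increase. This is false \cite[\S2]{ES2}.

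In this paper we bound all the entries, and we measure how badly the guess can fail. The main tool is an approximate filtration theorem (\S\ref{sec:gaps}): at a place where the Boij--S\"oderberg decomposition of $\sF$ has little weight, a free complex representing $\sF$ can be cut in two with little error.

Several earlier results connect the decomposition with the structure of a bundle or module. Berkesch, Erman, Kummini and Sam \cite{BEKS} determine when there can be a nonzero map between two supernatural bundles. Eisenbud, Erman and Schreyer \cite{EES} obtain filtrations of modules from suitable gaps in the decomposition of a Betti table. Erman and Sam \cite{ErS} lift certain decompositions of cohomology tables to filtrations after a Fourier--Mukai transform. Anghel and Chindea \cite{AC} bound the Harder--Narasimhan polygon of a bundle by its decomposition.

\subsection{Compatible Pairs}

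Let $\KK$ be any field and let $n\ge1$. We place $h^j\sF(d)$ in row $j$ and column $j+d$ of the table $\gamma(\sF)$. A \emph{type} is a sequence of integers $r=(r_0\ge\dots\ge r_{n-1})$. Types are ordered termwise. Let $\gamma_r$ be the table whose entry in row $j$ and column $j+d$ is
$$
\frac1{n!}\prod_{k=0}^{n-1}|d+k+1-r_k|\qquad\text{if }r_j\le j+d<r_{j-1},
$$
and is zero otherwise (here $r_{-1}=\infty$ and $r_n=-\infty$). This is the supernatural table of rank $1$ with regularity indices $r_k$. By \cite[Theorem 0.5]{ES1} there are unique finite decompositions
$$
\gamma(\sF)=\sum_r\alpha_r\gamma_r,\qquad\gamma(\sG)=\sum_{r'}\alpha'_{r'}\gamma_{r'}
$$
with positive rational coefficients, each indexed by a totally ordered set of types. We call these the types of $\sF$ and of $\sG$.

A pair $(r,r')$ is \emph{$i$-compatible} if
\begin{equation}\label{compatible}
\begin{aligned}
r_a+r'_b&>i&&\text{whenever }a+b=i-1,\\
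r_a+r'_b&\le i&&\text{whenever }a+b=i+n-1,
\end{aligned}
\end{equation}
where $0\le a,b\le n-1$. This says that neither (\ref{banks}) nor its dual forces $H^i$ to vanish for a product of supernatural bundles of these types. We set
$$
A^i(\sF,\sG)=\sum_{(r,r')\ i\text{-compatible}}\alpha_r\alpha'_{r'}.
$$
This number depends only on the two tables.

\subsection{The Depth of the River}

\begin{theorem}\label{main}
There is an absolute constant $c_0$ with the following property. Let $\sF$ and $\sG$ be vector bundles on $\PP^n_\KK$, and suppose that all entries of their types lie in $[-N,N]$, where $N\ge n+1$. Then for $0\le i\le n$,
$$
h^i(\sF\otimes\sG)\le N^{c_0n}A^i(\sF,\sG).
$$
\end{theorem}

Applied to the twists of $\sG$, this bounds the whole table. Since $\reg^k\sF$ is the largest $r_k$ among the types of $\sF$, the inequality (\ref{banks}) is contained in the special case $A^i=0$. Our second result shows that $A^i$ is the right quantity for every pair of tables.

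\begin{theorem}\label{sharp}
Given $\sF$ and $\sG$, there are an integer $m>0$ and vector bundles $\sF_1,\sG_1$ on $\PP^n_\KK$, with tables $m\gamma(\sF)$ and $m\gamma(\sG)$, such that
$$
h^i(\sF_1\otimes\sG_1(d))\ge (n!)^{-2}A^i(\sF_1,\sG_1(d))\qquad\text{for all $i$ and $d$.}
$$
\end{theorem}

Let $Q_r$ be the homogeneous bundle on $\PP^n_{\mathbb C}$ obtained by applying the Schur functor of highest weight $(-r_{n-1},\dots,-r_0)$ to the universal quotient bundle. Its table is $(\rank Q_r)\gamma_r$ \cite[Theorem 6.2]{ES1}. The \emph{width} of $\sF$ is $1+\max r_0-\min r_{n-1}$, taken over the types of $\sF$. It is unchanged by twisting.

\begin{corollary}\label{principle}
There is an absolute constant $c_1$ such that, if $\sF$ and $\sG$ have width at most $w$, then for all $i$ and $d$
$$
h^i(\sF\otimes\sG(d))\le w^{n(n-1)}(w+n)^{c_1n}\sum_{r,r'}\alpha_r\alpha'_{r'}\,\frac{h^i(Q_r\otimes Q_{r'}(d))}{\rank Q_r\,\rank Q_{r'}}.
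$$
For fixed $n\ge2$, the factor in front of the sum cannot be replaced by any function that is $o(w^{n(n-1)})$.
\end{corollary}

\begin{example}
Let $\sF$ and $\sG$ be bundles on $\PP^2$ with table $m\gamma_{(2,0)}+2\gamma_{(2,1)}$. Any bundle with natural cohomology that is the cokernel of an injection $\sO(-3)^{m+1}\to\sO(-2)^{2m+3}$ has this table. The group $H^2(\sF\otimes\sG)$ lies between the banks, and the product has rank $(m+2)^2$. But only the pair $((2,1),(2,1))$ is $2$-compatible, so $h^2(\sF\otimes\sG)$ is bounded independently of $m$.
\end{example}

The pair $\sF=\sO(N)$, $\sG=\sO$ shows that the factor in Theorem~\ref{main} must grow at least like $N^n$. Thus the exponent is correct up to the constant $c_0$. We do not know whether a factor $C_nN^n$ suffices. We treat only vector bundles, whereas \cite{ES2} also proves (\ref{banks}) for coherent sheaves under a condition on Tor.

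\section{Horrocks Complexes and Pure Resolutions}

We write $a\preceq b$ for $a\le N^{O(n)}b$, with an absolute implied constant. Such estimates will be chained together only an absolutely bounded number of times.

Let $S=\KK[x_0,\dots,x_n]$, with maximal ideal $\mm$, and let $W=S_1$. Complexes are indexed cohomologically. For a complex $A$ of graded modules we put $h^j_x(A)=\dim H^j(A)_{x-j}$, the entry in row $j$ and column $x$.

A summand $S(t-e)$ in cohomological degree $t$ of a free complex is said to lie in \emph{strand} $e$. If all the strands are $\ge e$, then the cohomology lies in columns $\ge e$. In a minimal complex $A$, the strands $\le e$ form a subcomplex $A^{\le e}$. Tensoring with the Koszul complex shows that strand $e$ of the minimal free resolution of a complex $A$ has, in degree $t$, rank at most
\begin{equation}\label{koszul}
\sum_{s=0}^{n+1}\binom{n+1}s h^{t+s}_e(A).
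\end{equation}

For $0\le k\le n-1$, let $P=P_k(\sF)$ be the minimal free resolution of $\tau_{\le k}R\Gamma_*\sF$. Such complexes go back to Horrocks \cite{Ho}. The complex $P$ sheafifies to $\sF$. We have $H^j(P)=H^j_*\sF$ for $j\le k$ and $H^j_\mm(P)=H^{j-1}_*\sF$ for $j\ge k+2$, and the other cohomology and local cohomology modules are zero. By local duality,
$$
P^*=P_{n-1-k}(\sF^*),
$$
and $P$ lives in degrees $k+1-n,\dots,k$. If the types of $\sF$ have entries in $[-N,N]$, then so do the strands of $P$, by (\ref{koszul}) applied to $P$ and $P^*$.

We will probe $P$ with pure resolutions. The construction below is the variant, due to \cite[Construction 3.3]{BEKS}, of the one in \cite[\S5]{ES1}. We need in addition some exact triangles relating the resolutions. Fix an integer $M>n$.

\begin{proposition}\label{pure}
For each set $D\subset[-M,M]$ of $n+2$ integers there is a minimal free resolution $K_D$ of a module of finite length whose terms, starting with the largest $u$, are
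$$
S(u)^{\beta_u(D)},\qquad u\in D,\qquad \beta_u(D)=(2M)!\Big/\prod_{v\in D\setminus u}|u-v|.
$$
They can be chosen so that, whenever $\hat D\subset[-M,M]$ has $n+3$ elements and $x>\rho>y$ belong to $\hat D$, there is an exact triangle
$$
K^1\to K^2\to K^3\to K^1[1]
$$
in which $K^1,K^2,K^3$ are nonzero direct sums of copies of $K_{\hat D\setminus x}$, $K_{\hat D\setminus\rho}$, $K_{\hat D\setminus y}$ respectively. On the generators of the terms $S(u)$, this triangle induces a short exact sequence in the order
$$
\begin{array}{ll}
K^1\to K^2\to K^3&\text{if }u\ge x\text{ or }u\le y,\\
K^2\to K^3\to K^1&\text{if }x\ge u\ge\rho,\\
K^3\to K^1\to K^2&\text{if }\rho\ge u\ge y.
\end{array}
$$
\end{proposition}

\begin{proof}
Let $\rho_1,\dots,\rho_m$ be the integers of $[-M,M]\setminus D$, so that $m=2M-n-1$. The product of a binary form of degree $n$ with $m$ binary linear forms has $2M$ coefficients. These are multilinear forms without common zeros on $\PP^n\times(\PP^1)^m$. Twist their Koszul complex so that its terms are
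$$
S(u)\otimes\sO(u-\rho_1-1,\dots,u-\rho_m-1)\otimes\textstyle\bigwedge^{M-u}\KK^{2M},\qquad -M\le u\le M.
$$
Apply $R\Gamma((\PP^1)^m,-)$, and let $K_D$ be the minimal free model of the result. By symmetry it does not depend on the order of the $\rho_l$. The K\"unneth formula shows that the terms with $u\notin D$ disappear and that the others lie in consecutive degrees, with ranks $\binom{2M}{M-u}\prod_l|u-\rho_l|=\beta_u(D)$. The complex is exact on $\PP^n$ and has length $n+1$, so it is a resolution by the acyclicity lemma.

The case $n=1$, with a larger $M$ if necessary, gives an exact sequence
$$
0\to\sO(-x-1)^{a_1}\to\sO(-\rho-1)^{a_2}\to\sO(-y-1)^{a_3}\to0
$$
on $\PP^1$. Using it on one of the factors $\PP^1$ produces the triangle. Finally, tensor the triangle with $\KK$. In each internal degree, each of the three complexes contributes to just one cohomological degree, and the long exact sequence becomes the stated short one.
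\end{proof}

From now on $M=10N$. The interval $[-M,M]$ then contains all the twists used below, and any two numbers $\beta_u(D)$, $\beta_{u'}(D')$ agree up to a factor $\preceq1$.

\section{Gaps in the Boij--S\"oderberg Decomposition}\label{sec:gaps}

Let $\sF$ be as in Theorem~\ref{main}, and let $P=P_k(\sF)$. Divide the types of $\sF$ in any way into \emph{heavy} and \emph{light} ones, and let $\theta$ be the sum of the coefficients of the light types.

\begin{theorem}\label{gap}
Suppose that $|e|\le N+1$ and that no heavy type has $r_k=e$.
\begin{enumerate}
\item[\rm(a)] Strand $e$ of $P$ has rank $\preceq\theta$.
\item[\rm(b)] Let $1\le j\le k$ and $e<x\le2N$. If every heavy type with $r_k<e$ has $r_{j-1}\le x$, then $h^j_x(P^{<e})\preceq\theta$.
\end{enumerate}
\end{theorem}

We begin by choosing twists that separate the heavy types with $r_k<e$ from those with $r_k>e$. Let $f$ be the largest heavy type with $f_k<e$. If there is none, let $f=(-N-2,\dots,-N-2)$. Put $c=e-k-1$ and
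$$
d_j=\begin{cases}
\max(f_j,e+1)-j-1&0\le j<k,\\
e-j&k\le j\le k+2,\\
f_{j-2}-j+1&k+2<j\le n+1.
\end{cases}
$$
This sequence is strictly decreasing, and $d_{k+1}=c$. Continue it in both directions by consecutive integers. Put $\tau_j=j$ for $j\le k$, $\tau_{k+1}=k$, and $\tau_j=j-2$ for $j\ge k+2$.

At the twist $d$, the only possible nonzero entry of $\gamma_r$ is in row $\#\{l\mid r_l-l-1>d\}$, and it vanishes if some $r_l-l-1$ equals $d$. A heavy type with $r_k<e$ satisfies $r\le f$, and one with $r_k>e$ satisfies $r\ge f$. Hence:
\begin{equation}\label{separate}
\parbox{0.8\textwidth}{For heavy $r$, the nonzero entries of $\gamma_r$ at the twists $d_j$, $0\le j\le n+1$, lie either all in rows $\le\tau_j$ or all in rows $>\tau_j$.}
\end{equation}

A \emph{test} is a set $D=\{u_t>\dots>u_{t+n+1}\}$ that contains $c$, indexed so that $u_{k+1}=c$. An example is $D^t=\{d_t,\dots,d_{t+n+1}\}$, for $k-n\le t\le k+1$. For a test $D$ we shift $K=K_D$ so that its term $K_j=S(u_j)^{\beta_{u_j}}$ is in degree $-j$. We write $K_{>j}$ and $K_{\ge j}$ for the quotient complexes formed by the indicated terms. Set $\HH^m(A,K)=H^m(A\otimes_SK)_0$. The term $K_j$ contributes $\beta_{u_j}$ copies of $H^{m+j}(A)_{u_j}$ to the spectral sequence computing this group. Define
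\begin{align*}
b(D)&=\frac1{\beta_c(D)}\dim\HH^0(P,K),\\
\kappa(D)&=\frac1{\beta_c(D)}\sum_{j\le k}\dim\coker\bigl(\HH^{-1}(P,K_{>j})\to\HH^0(P,K_j[j])\bigr).
\end{align*}
The long exact sequences give $\dim\HH^0(P,K_{\ge j})\le\beta_c(D)\kappa(D)$ for every $j$. In particular $b(D)\le\kappa(D)$.

\begin{lemma}\label{kappa}
If $0\le t\le k$, and $D$ is either $D^t$ or $\{d_t,\dots,d_k,c,c-1,c-2,\dots\}$, then $\kappa(D)\preceq\theta$.
\end{lemma}

\begin{proof}
First take $D=D^0$ and write $\beta_j=\beta_{d_j}(D)$. We use the functional of \cite{ES1},
$$
\Lambda=\sum_{j=0}^{n+1}\sum_{q\le\tau_j}(-1)^{q-j}\beta_jh^q\sF(d_j).
$$
The sum $\sum(-1)^j\beta_j\chi(d_j)$ vanishes for every polynomial $\chi$ of degree $\le n$. By (\ref{separate}), therefore, the heavy types contribute nothing to $\Lambda$, and $\Lambda\preceq\beta_c(D)\theta$.

The complex $\sF\otimes\widetilde K$ is exact. Replacing the graded pieces of its hypercohomology complex by their cohomology, we obtain an exact complex $C$ with
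$$
C^m=\bigoplus_jC^m_j,\qquad C^m_j=H^{m+j}(\sF(d_j))^{\beta_j},
$$
whose differential strictly lowers $j$. In this notation
$$
\Lambda=\dim C^0_{\le k}-\dim C^{-1}_{\le k+1}+\sum_{m\le-2}(-1)^m\dim C^m.
$$
By exactness, the last sum is the dimension of the space of cycles in $C^{-1}$. Thus $\Lambda\ge\dim\coker(C^{-1}_{\le k+1}\to C^0_{\le k})$.

Filter this cokernel by $j$. Its $j$-th piece is the cokernel of the connecting map $H^{-1}(C_{\le k+1}/C_{\le j})\to C^0_j$. The source of this map is $\HH^{-1}(P,-)$ of the part of $K$ with indices in $(j,k+1]$. It surjects onto $\HH^{-1}(P,K_{>j})$, because $P$ has no cohomology above degree $k$. So the pieces are the cokernels in the definition of $\kappa$, and $\kappa(D^0)\preceq\theta$.

Next, let $D'$ be obtained from a test $D$ by inserting an integer $v<c$ and removing an element $z$, where either $z=\max D>c$ or $z<v$. Apply Proposition~\ref{pure} to $D\cup\{v\}$ and the three elements $z,c,v$. It gives a map from a sum of copies of $K_D$ to a sum of copies of $K_{D'}$ that is bijective on the terms $S(c)$ and surjective on the terms $S(u)$ with $u>c$. This map induces surjections on the cokernels defining $\kappa$, so $\kappa(D')\le\kappa(D)$. Every test in the statement is obtained from $D^0$ by such steps.
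\end{proof}

\begin{lemma}\label{narrow}
If a test $D$ satisfies $|u_j-c|\le|d_j-c|$ for all its indices $j$, then $b(D)\preceq\theta$.
\end{lemma}

\begin{proof}
If $c=\max D$, then $b(D)=0$, since $H^q(P)=0$ for $q>k$. If $c=\min D$, then again $b(D)=0$, since $P\otimes K\simeq R\Gamma_\mm P\otimes K$ and $H^q_\mm(P)=0$ for $q\le k+1$.

Lemma~\ref{kappa} gives $b(D^t)\preceq\theta$ for $0\le t\le k$. For $t<0$ we dualize. Since $P\otimes K$ has homology of finite length, local duality identifies the dual of $\HH^0(P,K)$ with $\HH^0(P^*,K^*(-n-1)[n+1])$. Replace $\sF$, $k$, $d_j$ and $K$ by $\sF^*$, $n-1-k$, $-n-1-d_{n+1-j}$ and $K^*(-n-1)[n+1]$. This preserves (\ref{separate}) and the properties in Proposition~\ref{pure}, which are all that the proof of Lemma~\ref{kappa} used. It also changes $t$ to $-t$. Hence $b(D^t)\preceq\theta$ for all $t$.

It remains to show that $b(D)\le\max_tb(D^t)$. We may assume that $D$ has elements on both sides of $c$. Suppose that $u_j\ne d_j$ for some $j\le k$, and take the least such $j$. Apply Proposition~\ref{pure} to $\hat D=D\cup\{d_j\}$, with $x=d_j$, $\rho=u_j$ and $y=\min D$. Since $\rho>c>y$, the triangle expresses a sum of copies of $K_D$ as an extension of sums of copies of $K_{\hat D\setminus\rho}$ and $K_{\hat D\setminus y}$, all shifted as tests. The numbers $\beta_c$ are additive in this extension and $\dim\HH^0$ is subadditive, so
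$$
b(D)\le\max\{b(\hat D\setminus\rho),\,b(\hat D\setminus y)\}.
$$
Both new tests satisfy the hypothesis of the lemma. The second has fewer elements below $c$. The first has the same number, and fewer disagreements with the $d_j$. By induction we may therefore assume that $u_j=d_j$ for all $j\le k$.

Now take the greatest $j$ with $u_j\ne d_j$, and argue in the same way with $x=\max D$, $\rho=u_j$ and $y=d_j$. This replaces $u_j$ or $\max D$ by $d_j$, and preserves the agreement for $j\le k$. The process ends at the tests $D^t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}]
Let $k+1-n\le t\le k$, and take the test with $u_j=e-j$ for $t\le j\le t+n+1$. Then $K$ is quasi-isomorphic to a sum of copies of $\KK(e-t)[t]$. So $\dim\HH^0(P,K)$ is $\beta_{e-t}$ times the rank of strand $e$ in degree $t$, and (a) follows from Lemma~\ref{narrow}.

For (b), write $P^-=P^{<e}$ and $P^+=P/P^-$. Suppose that a test has $u_j=e-j$ for all $j>k$. Then $K\simeq U[t]$, where the module $U$ vanishes in degrees $>t-e$. A summand $S(s-e')$ of $P^-$ in degree $s\ge t$ has $s-e'>t-e$. Thus
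\begin{equation}\label{tail}
\HH^m(P^-,K)=0\quad\text{for }m\ge0.
\end{equation}
All the tests in the rest of the proof are of this kind.

\emph{Step 1: $\dim H^{j-1}(P^+)_{d_j}\preceq\theta$ for $1\le j\le k$.} The cohomology of $P^+$ lies in columns $\ge e$, so we may assume $d_j>e-j$. Take the test with largest element $u_{j-1}=d_j$ and with $u_l=e-l$ for $l\ge j$. It satisfies the hypothesis of Lemma~\ref{narrow}. Only column $e-1$ contributes to $\HH^{-1}(P^+,K_{\ge j})$, so this group is zero. Hence $\beta_{d_j}$ copies of $H^{j-1}(P^+)_{d_j}$ inject into $\HH^0(P^+,K)$. By (\ref{tail}) this group is $\HH^0(P,K)$, and Lemma~\ref{narrow} gives the claim.

\emph{Step 2: $\dim H^{t+1}(P^-)_{d_t}\preceq\theta$ for $0\le t<k$.} Take the test $\{d_t,\dots,d_k,c,c-1,\dots\}$. By (\ref{tail}), the group $\HH^0(P^-,K_{>t})$ maps onto $\beta_{d_t}$ copies of $H^{t+1}(P^-)_{d_t}$. Moreover
$$
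\dim\HH^0(P^-,K_{>t})\le\dim\HH^0(P,K_{>t})+\dim\HH^{-1}(P^+,K_{>t}).
$$
The first summand is $\preceq\beta_c\theta$ by Lemma~\ref{kappa}. So is the second, by Step 1, since the terms of index $>k$ involve only column $e-1$ of $P^+$.

\emph{Step 3.} Put $t=j-1$. The hypothesis of (b) gives $x-j\ge d_t$, and Step 2 is the case of equality. Otherwise take the test $\{x-j,d_t,\dots,d_k,c,c-1,\dots\}$, whose largest element has index $t-1$. Since $\HH^2(P^-,K)=0$, the group $\HH^1(P^-,K_{\ge t})$ maps onto $\beta_{x-j}$ copies of $H^j(P^-)_{x-j}$. Only the spaces $H^{l+1}(P^-)_{d_l}$ with $t\le l<k$ contribute to that group, and these are bounded by Step 2.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Choose $k\in\{i-1,i\}$ with $0\le k\le n-1$. Put $P=P_k(\sF)$ and $P'=P_k(\sG)$. There is an exact sequence
$$
H^i(P\otimes P')_0\to H^i(\sF\otimes\sG)\to H^{i+1}_\mm(P\otimes P')_0.
$$
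The last term is dual to $H^{n-i}(P^*(-n-1)\otimes P'^*)_0$. This is the first term for the data $(\sF^*(-n-1),\sG^*,n-i,n-1-k)$ in place of $(\sF,\sG,i,k)$. By Serre duality the types of the two new bundles are $(n+1-r_{n-1-a})_a$ and $(-r'_{n-1-b})_b$, with the same coefficients as before. The two lines of (\ref{compatible}) are interchanged, so
$$
A^{n-i}(\sF^*(-n-1),\sG^*)=A^i(\sF,\sG).
$$
After doubling $N$, it therefore suffices to prove
\begin{equation}\label{goal}
\dim H^i(C)\preceq A^i(\sF,\sG),\qquad\text{where }C=(P\otimes P')_0.
\end{equation}

If we simply discarded light summands, the errors would be of the form ``light part of $\sF$ times all of $\sG$'', and these are too large. Instead we record the errors as operators, and then multiply the operators belonging to different choices of the light summands.

\subsection{Nearly Exact Complexes}

We work with vector spaces given as direct sums of $\preceq1$ summands $V\otimes V'$. A map between two such spaces has \emph{length} $\le\lambda$ if it is a sum of $\lambda$ terms $\phi\otimes\phi'$, each going from one summand to one summand. It is \emph{simple} if it has length $\preceq1$.

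Fix $\theta,\theta'\ge0$. A map is \emph{negligible} if it is a sum of $\preceq1$ terms $\phi\otimes\phi'$, each with $\rank\phi\preceq\theta$ or $\rank\phi'\preceq\theta'$. The composite of a negligible map with a simple map, in either order, is negligible. A complex with simple differential $\partial$ is \emph{nearly exact at $m$} if there is a simple $h$ such that $1-\partial h-h\partial$ is negligible in degree $m$.

Our complexes will be of the form $(Z\otimes_SB)_0$ with $B$ free, and only internal degrees $O(N)$ will occur. We take $V$ to be a graded piece of a term of $Z$, and $V'$ a space of generators of $B$. If $Z$ is free, we may instead take $V$ to be a space of generators of $Z$, and $V'$ a graded piece of a term of $B$. There are $\preceq1$ monomials of degree $O(N)$. Expanding in monomials thus shows that the identity map between the two descriptions is simple. The same holds for every map induced by a homomorphism of one of the factors.

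\begin{lemma}\label{formal}
{\rm(a)} Near exactness at $m$ is preserved by homotopy equivalences whose maps and homotopies are simple.

{\rm(b)} Suppose that a complex has a filtration by subcomplexes, each a sum of some of the summands, with $\ell$ graded pieces that are nearly exact at $m$. Suppose that the identity, the differential and the homotopies of the pieces have length $\le\lambda$, where $(2\lambda)^\ell\preceq1$. Then the complex is nearly exact at $m$.
\end{lemma}

\begin{proof}
For (a), if $1=gf+[\partial,h']$ on one complex and $1=[\partial,h]+\nu$ on the other, then $1=[\partial,ghf+h']+g\nu f$.

For (b), extend the homotopy $h_u$ of the $u$-th piece by zero, and put $E_u=1-[\partial,h_u]$. In degree $m$, and up to a negligible map, $E_u$ carries the $u$-th step of the filtration into the previous one. So $E_1\cdots E_\ell$ is negligible in degree $m$. It equals $1-[\partial,h]$ with $h=\sum_uE_1\cdots E_{u-1}h_u$. All the lengths that occur are bounded by fixed powers of $(2\lambda)^\ell$ and of the lengths of the negligible maps.
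\end{proof}

The next lemma is an approximate form of (\ref{banks}). As in \cite{ES2}, it is proved by passing to a linear complex.

\begin{lemma}\label{rectangle}
Let $A=P^{\le e}$ and $B=P'^{\le e'}$. Suppose that $e\le x$, $e'\le y$, $x+y=i$, $|x|,|y|\le2N$ and $a+b=i-1$. Suppose also that
$$
h^j_x(A)\preceq\theta\ \text{ for }j>a,\qquad h^j_y(B)\preceq\theta'\ \text{ for }j>b.
$$
Then $(A\otimes B)_0$ is nearly exact at $i$ and at $i+1$.
\end{lemma}

\begin{proof}
Let $A^\flat\subset A$ consist of all $A^t_d$ with $t+d\ge x$, together with a complement to the cycles in each $A^t_d$ with $t+d=x-1$. This is a subcomplex of $S$-modules. It has the cohomology of $A$ in columns $\ge x$, and no other cohomology. Since the strands of $B$ are $\le y$, the complexes $(A^\flat\otimes B)_0$ and $(A\otimes B)_0$ coincide in degrees $\ge i$. So we may replace $A$ by $A^\flat$.

Let $L$ be the minimal free resolution of $A^\flat$. By (\ref{koszul}), the strands of $L$ are $\ge x$, and those of the resolution of $A/A^\flat$ are $\le x-1$. The strands of $A$ are $\le x$, so the long exact sequence of Tor shows that $L$ has only strand $x$. Write $L^t=L_t\otimes S(t-x)$. Again by (\ref{koszul}), $L_t=0$ unless $k-2n\le t\le k$, and $\dim L_t\preceq\theta$ for $t>a$. The same construction applied to $B$ shows that $h^j_{y+1}(B)\preceq\theta'$ for $j>b$.

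We claim that $(L\otimes B)_0\to(A^\flat\otimes B)_0$ is a homotopy equivalence through simple maps. Let $Z$ be the cone of $L\to A^\flat$. It suffices to find a simple contraction of $(Z\otimes_SB)_0$. The Koszul resolution of the diagonal gives a surjective quasi-isomorphism $S\otimes_\KK\bigwedge W\otimes_\KK B\to B$, which has an $S$-linear section because $B$ is a bounded free complex. Thus $Z\otimes_SB$ is a retract of
$$
\bigl(Z\otimes_\KK\textstyle\bigwedge W\otimes_\KK S\bigr)\otimes_SB.
$$
The complex in parentheses is a bounded exact complex of free modules over the right-hand copy of $S$, so it has an $S$-linear contraction. The section, the retraction and the contraction each come from one factor. They are therefore simple, and the claim follows.

Finally, filter $(L\otimes B)_0$ by $t$. There are at most $2n+1$ pieces $L_t\otimes B_{t-x}[-t]$. Since $L$ is linear, the differential has length $O(n^3)$ with respect to the summands $L_t\otimes B^s_{t-x}$. Choose a homotopy on $B_{t-x}$ from the identity to a projection onto its cohomology, and tensor it with the identity of $L_t$. In degree $m\in\{i,i+1\}$ the remainder is $\phi\otimes\phi'$, with
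$$
\rank\phi=\dim L_t,\qquad\rank\phi'=h^{m-t}_{m-x}(B).
$$
This is negligible, since either $t>a$ or $m-t>b$. As $n^{O(n)}\preceq1$, Lemma~\ref{formal} completes the proof.
\end{proof}

\subsection{One Choice of Heavy Types}

\begin{proposition}\label{one}
Divide the types of $\sF$ and of $\sG$ into heavy and light ones, and let $\theta$ and $\theta'$ be the sums of the light coefficients. If no pair of heavy types is $i$-compatible, then $C$ is nearly exact at $i$.
\end{proposition}

\begin{proof}
Let $E$ be the set of values of $r_k$ on the heavy types of $\sF$, and define $E'$ similarly. We first record a fact that holds for both bundles.
\begin{itemize}
\item[$(*)$] Let $e\in E$, $e\le x\le2N$ and $0\le a\le k$. Suppose that $x\le e+1$ or $e+1\notin E$. Suppose also that $r_a\le x$ for every heavy type with $r_k\le\min(x,e+1)$. Then $h^j_x(P^{\le e})\preceq\theta$ for $j>a$.
\end{itemize}
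We may assume $j\le k$. If $x>e+1$, this is Theorem~\ref{gap}(b) with $e+1$ in place of $e$. If $x\le e+1$, then $H^j(P^{\le e})_{x-j}$ injects into $H^j\sF(x-j)$, because $P/P^{\le e}$ has no cohomology in column $x-1$. A type contributing to this entry has $r_k\le r_j\le x<r_{j-1}\le r_a$, so it is light. This proves $(*)$.

List the maximal elements of the set $\{(e,e')\in E\times E'\mid e+e'\le i\}$ as $(e_l,e'_l)$, with the $e_l$ increasing and the $e'_l$ decreasing. Put
$$
R_l=(P^{\le e_l}\otimes P'^{\le e'_l})_0,\qquad I_l=R_l\cap R_{l+1}=(P^{\le e_l}\otimes P'^{\le e'_{l+1}})_0,
$$
and let $\Sigma=\sum_lR_l\subset C$.

A pair of strands $(e,e')$ contributes to $C^i$ only if $e+e'\le i$. If it does not lie in $\Sigma$, then $e\notin E$ or $e'\notin E'$. So the identity of $(C/\Sigma)^i$ is negligible, by Theorem~\ref{gap}(a). The sequence $0\to\bigoplus I_l\to\bigoplus R_l\to\Sigma\to0$ is split in each degree by simple maps, so $\Sigma$ is equivalent through simple maps to the cone of $\bigoplus I_l\to\bigoplus R_l$. By Lemma~\ref{formal}, it is enough to show that each $R_l$ is nearly exact at $i$ and each $I_l$ at $i+1$. We check the hypotheses of Lemma~\ref{rectangle}.

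\emph{The complex $R_l$.} Let $f$ and $g$ be the largest heavy types of $\sF$ and $\sG$ with $f_k=e_l$ and $g_k=e'_l$. Since $f_k+g_k\le i$ and $k\le i$, the pair $(f,g)$ satisfies the second line of (\ref{compatible}). So it fails the first: $f_a+g_b\le i$ for some $a+b=i-1$. Note that $a,b\le k$. Put $x=f_a\ge e_l$ and $y=i-x\ge g_b\ge e'_l$.

If $e_l+e'_l=i$, then $x=e_l$ and $y=e'_l$. Otherwise maximality gives $e_l+1\notin E$ and $e'_l+1\notin E'$. In either case $(*)$ applies to both factors.

\emph{The complex $I_l$.} If $e'_{l+1}+1\notin E'$, use the numbers $x,y,a,b$ found for $R_l$. The first factor is unchanged. The fact $(*)$ applies to the second factor, since every heavy type of $\sG$ with $r'_k\le e'_{l+1}+1$ is $\le g$.

If $e'_{l+1}+1\in E'$, then maximality gives $e_{l+1}+e'_{l+1}=i$. Use the numbers found for $R_{l+1}$, so that $x=e_{l+1}$ and the second factor is unchanged. Either $x=e_l+1$ or $e_l+1\notin E$. For otherwise $(e_l+1,e'_{l+1}+1)$ would belong to our set without lying below any of its maximal elements. Every heavy type with $r_k\le e_l+1$ is at most the type $f$ chosen for $R_{l+1}$. Hence $(*)$ applies to the first factor.
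\end{proof}

\subsection{All Choices at Once}

We now prove (\ref{goal}). Write $A^i=A^i(\sF,\sG)$, and list the coefficients of $\sF$ as $\alpha^1\ge\dots\ge\alpha^m$. Since the types form a chain, $m\le2nN+1$.

For $0\le u\le m$, declare the first $u$ types of $\sF$ in this list to be heavy. Declare a type of $\sG$ to be light exactly when it is $i$-compatible with one of them. Let $\theta_u$ and $\theta'_u$ be the resulting sums of light coefficients. Then $\theta'_0=\theta_m=0$. For $u\ge1$ we have $\theta_{u-1}\le m\alpha^u$ and $\alpha^u\theta'_u\le A^i$, so that
$$
\theta_{u-1}\theta'_u\le mA^i.
$$

By Proposition~\ref{one} there is an operator $T_u=\Phi_u+\Psi_u$ on $C^i$ that preserves cycles and induces the identity on $H^i(C)$. Here $\Phi_u$ is a sum of $\preceq1$ terms $\phi\otimes\phi'$ with $\rank\phi\preceq\theta_u$, and $\Psi_u$ is a sum of $\preceq1$ terms with $\rank\phi'\preceq\theta'_u$. In particular $\Psi_0=\Phi_m=0$. Multiplying out gives
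$$
\rank(\Phi_{u-1}\Psi_u)\preceq\theta_{u-1}\theta'_u\preceq A^i.
$$
Now expand the product of all the $T_u$ according to the first place at which a $\Psi$ occurs:
$$
T_0T_1\cdots T_m=\sum_{u=1}^m\Phi_0\cdots\Phi_{u-1}\Psi_uT_{u+1}\cdots T_m.
$$
The left side induces the identity on $H^i(C)$, and each of the $m$ terms on the right has rank $\preceq A^i$. This proves (\ref{goal}), and with it Theorem~\ref{main}.\qed

\section{Proofs of Theorem~\ref{sharp} and Corollary~\ref{principle}}

Let $\sigma$ be the permutation of $\{0,\dots,n-1\}$ that reverses each of the blocks $\{0,\dots,i-1\}$ and $\{i,\dots,n-1\}$. The pair $(r,r')$ is $i$-compatible exactly when $r_a+r'_{\sigma(a)}$ is $>i$ for $a<i$ and is $\le i$ for $a\ge i$.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $\pi\colon Y=(\PP^1)^n\to\PP^n$ be the quotient by the symmetric group. It is finite, flat and generically \'etale, with $\omega_\pi=\sO(n-1,\dots,n-1)$. As in \cite[Theorem 6.1]{ES1}, the bundle
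$$
\sE_r=\pi_*\sO(-r_0,\,1-r_1,\,\dots,\,n-1-r_{n-1})
$$
has table $n!\,\gamma_r$, and it is unchanged when the coordinates of the line bundle are permuted. For sufficiently divisible $m$, take
$$
\sF_1=\bigoplus\sE_r^{\,m\alpha_r/n!},\qquad\sG_1=\bigoplus\sE_{r'}^{\,m\alpha'_{r'}/n!}.
$$
Twisting only shifts the types, so it suffices to show that $H^i(\sE_r\otimes\sE_{r'})\ne0$ for every $i$-compatible pair.

Put $v_a=a-r_a+\sigma(a)-r'_{\sigma(a)}$. Then $v_a\le-2$ for $a<i$, and $v_a\ge n-1$ for $a\ge i$. After we permute the coordinates for $\sE_{r'}$ by $\sigma$, the product $\sE_r\otimes\sE_{r'}$ is the direct image of a line bundle on $Y\times_{\PP^n}Y$ whose restriction to the diagonal $\Delta$ is $\sO(v)$.

Duality for $\pi$ gives maps $\Delta_*\omega_\pi^{-1}\to\sO\to\sO_\Delta$. Their composite is multiplication by a section $\delta$ of $\omega_\pi$, and $\delta\ne0$ because $\pi$ is generically \'etale. Thus
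$$
\delta\colon H^i(Y,\sO(v)\otimes\omega_\pi^{-1})\to H^i(Y,\sO(v))
$$
factors through $H^i(\sE_r\otimes\sE_{r'})$.

Both of these groups are nonzero. Each is the tensor product of the top cohomology on the first $i$ factors of $Y$ with $H^0$ on the remaining factors. Write $\delta=\sum g_\mu\otimes h_\mu$ accordingly, with the $h_\mu$ linearly independent and $g_1\ne0$. Multiplication by $g_1$ is surjective on top cohomology, so there is a class $\xi$ with $g_1\xi\ne0$. For any section $s\ne0$ the $h_\mu s$ are linearly independent. Hence $\delta(\xi\otimes s)=\sum g_\mu\xi\otimes h_\mu s\ne0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{principle}]
By twisting the two bundles we may assume that $d=0$ and that the types of $\sF$ have entries in $(-w,0]$. If the types of $\sG$ have all their entries $\le0$, then by (\ref{banks}) all the tensor products in the statement have only $H^0$. If these entries are all $>w+n$, then by duality the products have only $H^n$. In both cases $h^i(\sF\otimes\sG)$ equals the sum on the right, because $\chi(\sF\otimes\sG)$ is bilinear in the Hilbert polynomials of the factors.

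In the remaining case Theorem~\ref{main} applies with $N=2w+n$. Weyl's dimension formula gives $\rank Q_r\le w^{n(n-1)/2}$, and likewise for $Q_{r'}$. So it suffices to show that $H^i(Q_r\otimes Q_{r'})\ne0$ for $i$-compatible pairs.

We use the PRV theorem \cite{Ku,Ma}: for dominant weights $\lambda,\mu$ and any element $\sigma$ of the Weyl group, the irreducible representation with extremal weight $\lambda+\sigma\mu$ occurs in $V_\lambda\otimes V_\mu$. It shows that $Q_r\otimes Q_{r'}$ has a summand $Q_q$, where $q$ is the decreasing rearrangement of the numbers $r_a+r'_{\sigma(a)}$. Then $q_i\le i<q_{i-1}$, so $H^iQ_q\ne0$.

For the last statement take $r=((n-1)u,\dots,u,0)$, $\sF=\sE_r$ and $\sG=\sF^*$. These have width $w=(n-1)u+1$, and $h^0(\sF\otimes\sG)\ge1$. On the other hand $h^0(Q_r\otimes Q_r^*)=1$ and $\rank Q_r=(u+1)^{n(n-1)/2}$. For $i=d=0$ the sum in the statement is therefore $(n!)^2/(u+1)^{n(n-1)}$, and we let $u$ tend to infinity.
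\end{proof}

\end{document}
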